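\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\newcommand\mm{{\mathfrak m}}
\newcommand\sat{^{\rm sat}}

\begin{document}

\noindent
{\Large A short proof of the characteristic-free bounds for the Castelnuovo-Mumford regularity}

\bigskip
\noindent
{\sl Claude. Autonomous unpublished manuscript}

\bigskip
\noindent
{\small {\bf Abstract}\\
Caviglia and Sbarra bounded the regularity of a homogeneous ideal $I$ by means of its generating degree and the regularities of its linear sections, and deduced that the doubly exponential bound of Galligo and Giusti holds over every field. We give a short proof of their theorem and of its corollaries, working directly with the definition of regularity by Betti numbers. We show that a submodule of finite length accounts for at most its length in the regularity, and apply this to the module $I/lI$, where $l$ is a linear form. Neither the Bayer-Stillman criterion, nor local cohomology, nor initial ideals are needed.}

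\section*{Introduction}
The Castelnuovo-Mumford regularity controls the degrees which occur in all the steps of a minimal free resolution, and it is a classical problem to estimate it from the first step alone. Let $I$ be a homogeneous ideal of $R=K[X_1,\ldots,X_n]$, with $n\geq 2$, generated in degree $\leq d$. When the field $K$ has characteristic zero, results of Galligo \cite{G} and Giusti \cite{Gi} give
\begin{equation}\tag{A}\label{classical}
\reg(I)\leq (2d)^{2^{n-2}},
\end{equation}
and the examples of Mayr and Meyer \cite{MaMe} show that doubly exponential growth cannot be avoided. Bayer and Mumford \cite{BaM} obtained the bound $(2d)^{(n-1)!}$ over any field and asked whether \eqref{classical} is also characteristic-free. Caviglia and Sbarra showed that it is. Their main result (\cite{CS}, Theorem 2.4) states that, if $I$ has height $c<n$ and $l_n,\ldots,l_{c+1}$ is an almost-regular sequence of linear forms for $R/I$, then
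\begin{equation}\tag{B}\label{recursive}
\reg(I)\leq\max\{d,\reg(I+(l_n))\}+d^c\prod_{i=c+2}^{n}\reg(I+(l_n,\ldots,l_i)).
\end{equation}
The aim of this note is to simplify the proof of \eqref{recursive} and of the bounds which follow from it.

The argument in \cite{CS} has two halves. The first bounds $\reg(I)$ in terms of the length of $(I:l_n)/I$, and rests on the regularity criterion of Bayer and Stillman \cite{BaSt}. The second estimates this length by telescoping along chains of iterated colon ideals. The method was extended to modules by Brodmann and G\"otsch \cite{BG} and by Chardin, Fall and Nagel \cite{CFN}, and was refined numerically in \cite{CDS}. Hoa \cite{H} derived a doubly exponential bound from the cohomological estimates of \cite{BaM}, and \cite{CS2} contains a proof of \eqref{classical} based on the theory of zero-generic initial ideals.

The treatment closest to ours, and the most direct one we know of, is that of \cite{CFN}, Lemmas 3.1 and 3.2. There the first half is proved in three steps. One uses local cohomology to reduce the regularity of a module $M$ to that of $M/lM$ and the top degree of $H^0_\mm(M)$. One then bounds the degrees of the generators of $0:_Ml$ by means of the syzygies of $M$ and of $M/lM$. Finally one shows, as in Mumford's argument (\cite{Mu}, Lecture 14), that the Hilbert function of $H^0_\mm(M)$ decreases strictly from a certain degree on. The second half comes from a degree-by-degree comparison of three local cohomology modules.

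Our simplification is to cut the ideal $I$, rather than the ring $R/I$, by the linear form $l$. Since $l$ is a non-zerodivisor on $I$, the module $I/lI$ retains the regularity of $I$, and it differs from the ideal of the hyperplane section only by a submodule of finite length. This submodule can be removed one element at a time, each at a cost of at most $1$, and a single exact sequence of Tor modules thus replaces the three steps above. For the second half it is enough to compare the kernel and the cokernel of $l$ on the finite-dimensional vector space $I\sat/I$. No Hilbert function has to be followed through the degrees, and no chain of colon ideals appears.

The bounds themselves are not new, and sharper ones can be found in \cite{CFN} and \cite{CDS}. The induction on hyperplane sections and the inequalities which drive it are those of \cite{CS} and \cite{CFN}, and the device of a quantity which at most squares at each step is taken from \cite{CFN}, Lemma 3.2. Estimates of the kind of Lemma \ref{peel} below are familiar from the comparison of regularity with extended degrees, see \cite{RTV} and \cite{N}. What appears to be new is the proof of \eqref{recursive} by applying such an estimate to $I/lI$.

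There are two sections. In the first we prove the estimate for submodules of finite length and apply it to $I/lI$ (Proposition \ref{section}). In the second we count lengths and obtain \eqref{recursive} (Theorem \ref{main}), and then the explicit bounds of \cite{CS}, including \eqref{classical} (Corollaries \ref{height} and \ref{all}).

\section{Submodules of finite length}
In this section we compare the regularity of an ideal with that of a hyperplane section. Throughout, $\mm=(X_1,\ldots,X_n)$, modules are finitely generated and graded, ideals are homogeneous, and $\lambda(\cdot)$ denotes length.

\begin{definition}
The {\it Castelnuovo-Mumford regularity} of an $R$-module $M$ is
$$\reg(M)=\sup\{j-i\colon \Tor_i^R(M,K)_j\neq 0\}.$$
\end{definition}

\noindent
Thus $\reg(R/I)=\reg(I)-1$ for a non-zero proper ideal $I$. If $N\subseteq M$, the long exact sequence of Tor gives
\begin{equation}\label{ses}
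\begin{split}
\reg(M)&\leq\max\{\reg(N),\reg(M/N)\},\\
\reg(M/N)&\leq\max\{\reg(M),\reg(N)-1\}.
\end{split}
\end{equation}
The Koszul complex shows that $\reg(K(-a))=a$ and that $\Tor_n(M,K)\simeq(0:_M\mm)(-n)$. In particular, the socle of $M$ vanishes in degrees greater than $\reg(M)$.

\begin{lemma}\label{peel}
Let $M$ be generated in degree $\leq d$ and let $N\subseteq M$ be a submodule of finite length. Then
$$\max\{d,\reg(M)\}\leq\max\{d,\reg(M/N)\}+\lambda(N).$$
\end{lemma}
\begin{proof}
Every quotient of $M$ is generated in degree $\leq d$, so by induction on $\lambda(N)$ we may assume that $N\simeq K(-a)$. The middle term of the exact sequence
$$\Tor_1(M/N,K)_a\longrightarrow (N\otimes K)_a\longrightarrow (M\otimes K)_a$$
is non-zero, hence so is one of the outer terms. Therefore $a\leq\reg(M/N)+1$ or $a\leq d$. Since $\reg(M)\leq\max\{a,\reg(M/N)\}$ by \eqref{ses}, the claim follows.
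\end{proof}

\begin{proposition}\label{section}
Let $I$ be a non-zero proper ideal generated in degree $\leq d$, and let $l\neq 0$ be a linear form such that $(I:l)/I$ has finite length. Then
$$\reg(I)\leq\max\{d,\reg(I+(l))\}+\lambda\big((I:l)/I\big).$$
\end{proposition}
\begin{proof}
The form $l$ is a non-zerodivisor on $I$ and annihilates $\Tor_i(I,K)$. Hence $\Tor_i(I,K)$ embeds in $\Tor_i(I/lI,K)$ for all $i$, and $\reg(I)\leq\reg(I/lI)$. Since $I\cap(l)=l(I:l)$, there is an exact sequence
$$0\longrightarrow\frac{I:l}{I}(-1)\stackrel{\cdot l}{\longrightarrow}\frac{I}{lI}\longrightarrow\frac{I+(l)}{(l)}\longrightarrow 0.$$
By \eqref{ses} the module on the right has regularity at most $\reg(I+(l))$, because $(l)$ has regularity $1$. Now apply Lemma \ref{peel} to $I/lI$.
\end{proof}

\section{Bounds from hyperplane sections}
We now estimate the length which occurs in Proposition \ref{section}. Extending $K$ affects neither the hypotheses nor the invariants below, so we take $K$ infinite. The zero ideal needs no discussion, and from now on $I$ is non-zero and proper. We write
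$$I\sat=\bigcup_{k\geq0}(I:\mm^k)\qquad\text{and}\qquad h(I)=\lambda(I\sat/I).$$
A linear form $l$ is {\it almost-regular} for $R/I$ if $(I:l)/I$ has finite length, that is, if $I:l\subseteq I\sat$. Equivalently, $l$ lies in no associated prime of $R/I$ different from $\mm$, so a general linear form has this property. Given linear forms $l_n,\ldots,l_{k+1}$, we put
$$I_i=I+(l_n,\ldots,l_{i+1})\quad\text{for } k\leq i<n,\qquad I_n=I.$$
The forms are an {\it almost-regular sequence} for $R/I$ if $l_i$ is almost-regular for $R/I_i$ for all $i>k$. If $I$ is generated in degree $\leq d$, so is each $I_i$.

\begin{lemma}\label{count}
If the linear form $l$ is almost-regular for $R/I$, then
$$\lambda\big((I:l)/I\big)\leq h(I+(l))\qquad\text{and}\qquad h(I)\leq\reg(I)\,h(I+(l)).$$
\end{lemma}
\begin{proof}
Let $H=I\sat/I$. If $lf\in I\sat$, then $\mm^kf\subseteq I:l\subseteq I\sat$ for some $k$, and so $f\in I\sat$. Hence $I\sat\cap(I+(l))=I+lI\sat$, which says that $H/lH$ embeds in $(I+(l))\sat/(I+(l))$. The kernel of multiplication by $l$ on $H$ is $(I:l)/I$, and it has the same dimension as the cokernel. Thus
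$$\lambda\big((I:l)/I\big)=\lambda(H/lH)\leq h(I+(l)).$$
The top component of $H$ lies in the socle of $R/I$, so $H$ vanishes in degrees $\geq r=\reg(I)$ and $l^rH=0$. Each of the $r$ quotients $l^jH/l^{j+1}H$, $0\leq j<r$, is an image of $H/lH$. Therefore $h(I)\leq r\lambda(H/lH)\leq r\,h(I+(l))$.
\end{proof}

The induction starts from the usual comparison with a complete intersection.

\begin{remark}\label{artin}
Let $S$ be a polynomial ring in $c\geq1$ variables, and let $J\subset S$ be a proper ideal generated in degree $\leq d$ with $S/J$ Artinian. The forms of degree $d$ in $J$ generate an ideal of height $c$, so $c$ general ones are a regular sequence. Hence $S/J$ is a quotient of an algebra with Hilbert series $(1+t+\cdots+t^{d-1})^c$. It follows that $\lambda(S/J)\leq d^c$ and, by \eqref{ses}, that $\reg(J)\leq c(d-1)+1$.
\end{remark}

\begin{theorem}[Caviglia-Sbarra]\label{main}
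Let $I\subset K[X_1,\ldots,X_n]$ be a homogeneous ideal generated in degree $\leq d$, of height $c<n$, and let $l_n,\ldots,l_{c+1}$ be linear forms which are an almost-regular sequence for $R/I$. Then
$$\reg(I)\leq\max\{d,\reg(I+(l_n))\}+d^c\prod_{i=c+2}^{n}\reg(I+(l_n,\ldots,l_i)),$$
where an empty product is $1$.
\end{theorem}
\begin{proof}
On a ring of positive dimension an almost-regular form avoids all minimal primes. Thus $l_n,\ldots,l_{c+1}$ is a system of parameters of $R/I$, and in particular these forms are linearly independent. So $R/I_c$ is an Artinian quotient of a polynomial ring in $c$ variables, and $h(I_c)=\lambda(R/I_c)\leq d^c$ by Remark \ref{artin}. Proposition \ref{section} and the first inequality of Lemma \ref{count} give
\begin{equation}\label{step}
\reg(I)\leq\max\{d,\reg(I_{n-1})\}+h(I_{n-1}).
\end{equation}
The second inequality of Lemma \ref{count}, applied to $I_{n-1},\ldots,I_{c+1}$ in turn, gives
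\[h(I_{n-1})\leq\reg(I_{n-1})\cdots\reg(I_{c+1})\,h(I_c)\leq d^c\prod_{i=c+2}^{n}\reg(I_{i-1}).\qedhere\]
\end{proof}

All the explicit bounds come from one further inequality, used with different starting points. For an ideal $J$ generated in degree $\leq d$ we set $\Phi(J)=\max\{d,\reg(J)\}+h(J)$.

\begin{lemma}\label{square}
Let $I$ be generated in degree $\leq d$, let $k<n$, and let $l_n,\ldots,l_{k+1}$ be an almost-regular sequence of non-zero linear forms for $R/I$. Then
$$\reg(I)\leq\Phi(I_k)^{2^{n-k-1}}.$$
\end{lemma}
\begin{proof}
For $k<i\leq n$ we have $\max\{d,\reg(I_i)\}\leq\Phi(I_{i-1})$, exactly as in \eqref{step}. By Lemma \ref{count} it follows that $h(I_i)\leq\Phi(I_{i-1})h(I_{i-1})$. Adding the two inequalities yields
$$\Phi(I_i)\leq\Phi(I_{i-1})\big(1+h(I_{i-1})\big)\leq\Phi(I_{i-1})^2.$$
Hence $\reg(I)\leq\Phi(I_{n-1})\leq\Phi(I_k)^{2^{n-k-1}}$.
\end{proof}

To evaluate $\Phi(I_k)$ we choose the $l_i$ general, so that they are almost-regular and linearly independent. Let $J_k$ be the image of $I$ in $R/(l_n,\ldots,l_{k+1})$, a polynomial ring in $k$ variables. If $J_k=0$, then $I_k$ is generated by linear forms and, for $k\geq1$, we have $\reg(I_k)=1$ and $h(I_k)=0$. Otherwise $h(I_k)=h(J_k)$ and $\reg(I_k)=\reg(J_k)$, since the regularity of $R/I_k$ is the same over both polynomial rings.

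\begin{corollary}\label{height}
If $I\subset K[X_1,\ldots,X_n]$ has height $c<n$ and is generated in degree $\leq d$, then
$$\reg(I)\leq(d^c+(d-1)c+1)^{2^{n-c-1}}.$$
\end{corollary}
\begin{proof}
Take $k=c$ in Lemma \ref{square}. By Remark \ref{artin} and the inequality $d\leq c(d-1)+1$, we have $\Phi(I_c)\leq c(d-1)+1+d^c$.
\end{proof}

\begin{corollary}\label{all}
If $I\subset K[X_1,\ldots,X_n]$, with $n\geq2$, is generated in degree $\leq d$, then $\reg(I)\leq(2d)^{2^{n-2}}$. More precisely, $\reg(I)\leq 2d-1$ for $n=2$, and
$$\reg(I)\leq(d^2+2d-1)^{2^{n-3}}\quad\text{for } n\geq3.$$
\end{corollary}
\begin{proof}
The ideal $J_1$ is zero or is generated by a power of the variable with exponent $\leq d$. Thus $\Phi(I_1)\leq 2d$, and Lemma \ref{square} with $k=1$ gives the first bound.

For the other two we claim that
\begin{equation}\label{plane}
\reg(I_2)\leq 2d-1\qquad\text{and}\qquad h(I_2)\leq d^2.
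\end{equation}
We may assume that $J_2\neq0$. In the polynomial ring $S$ in two variables write $J_2=fJ$, where $f$ is the greatest common divisor of the generators and $a=\deg f\leq d$. Then $J$ is generated in degree $\leq d-a$, the module $S/J$ has finite length, and $J_2\sat=(f)$. Hence $h(J_2)=\lambda(S/J)$ and $\reg(J_2)=a+\reg(J)$. If $J=S$, these numbers are $0$ and $a$. Otherwise they are at most $(d-a)^2$ and $2d-a-1$, by Remark \ref{artin}. This proves \eqref{plane}, and with it the case $n=2$. For $n\geq3$ we obtain $\Phi(I_2)\leq d^2+2d-1$ and apply Lemma \ref{square} with $k=2$.
\end{proof}

\begin{example}
Let $n=4$ and let $I$ have any height. By \eqref{plane}, \eqref{step} and Lemma \ref{count} we have $\reg(I_3)\leq d^2+2d-1$ and $h(I_3)\leq d^2(d^2+2d-1)$. One more use of \eqref{step} gives
$$\reg(I)\leq(d^2+1)(d^2+2d-1)=d^4+2d^3+2d-1,$$
which is the estimate for ideals in $\mathbb P^3$ found in \cite{CS}.
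\end{example}

\begin{thebibliography}{MaMe}

\bibitem[BaM]{BaM} D. Bayer and D. Mumford, {\it What can be computed in algebraic geometry?}, in: Computational algebraic geometry and commutative algebra, Sympos. Math. XXXIV (1993), 1--48.

\bibitem[BaSt]{BaSt} D. Bayer and M. Stillman, {\it A criterion for detecting $m$-regularity}, Invent. Math. {\bf 87} (1987), 1--11.

\bibitem[BG]{BG} M. Brodmann and T. G\"otsch, {\it Bounds for the Castelnuovo-Mumford regularity}, J. Commut. Algebra {\bf 1} (2009), 197--225.

\bibitem[CDS]{CDS} G. Caviglia and A. De Stefani, {\it Linearly presented modules and bounds on the Castelnuovo-Mumford regularity of ideals}, arXiv:2104.13129.

\bibitem[CS]{CS} G. Caviglia and E. Sbarra, {\it Characteristic-free bounds for the Castelnuovo-Mumford regularity}, Compositio Math. {\bf 141} (2005), 1365--1373; arXiv:math/0310122.

\bibitem[CS2]{CS2} G. Caviglia and E. Sbarra, {\it Zero-generic initial ideals}, arXiv:1303.5373.

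\bibitem[CFN]{CFN} M. Chardin, A. L. Fall and U. Nagel, {\it Bounds for the Castelnuovo-Mumford regularity of modules}, Math. Z. {\bf 258} (2008), 69--80; arXiv:math/0609018.

\bibitem[G]{G} A. Galligo, {\it Th\'eor\`eme de division et stabilit\'e en g\'eom\'etrie analytique locale}, Ann. Inst. Fourier {\bf 29} (1979), 107--184.

\bibitem[Gi]{Gi} M. Giusti, {\it Some effectivity problems in polynomial ideal theory}, in: EUROSAM 84, Lecture Notes in Comput. Sci. {\bf 174} (1984), 159--171.

\bibitem[H]{H} L. T. Hoa, {\it Finiteness of Hilbert functions and bounds for Castelnuovo-Mumford regularity of initial ideals}, arXiv:math/0608118.

\bibitem[MaMe]{MaMe} E. Mayr and A. Meyer, {\it The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. {\bf 46} (1982), 305--329.

\bibitem[Mu]{Mu} D. Mumford, {\it Lectures on curves on an algebraic surface}, Princeton University Press, 1966.

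\bibitem[N]{N} U. Nagel, {\it Comparing Castelnuovo-Mumford regularity and extended degree: the borderline cases}, arXiv:math/0311534.

\bibitem[RTV]{RTV} M. E. Rossi, N. V. Trung and G. Valla, {\it Castelnuovo-Mumford regularity and extended degree}, arXiv:math/0211178.

\end{thebibliography}

\end{document}
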